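\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\LT}{\widetilde{\mathcal L}}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\title{\Large Jump Type Stochastic Differential Equations with Non-Lipschitz Coefficients: Exact Conditions for Pathwise Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

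\begin{document}
\maketitle

\begin{abstract}
We determine which moduli of continuity guarantee pathwise uniqueness for jump type stochastic differential equations in dimension $d\ge2$. A single local condition, weaker than both conditions of Xi and Zhu, is shown to be sufficient. For prescribed moduli of the drift, diffusion and jump coefficients it becomes an integral test, which is also necessary. For the equation $\d X=\psi(X-)\,\d L$ we find the necessary and sufficient condition on the modulus of $\psi$, for every L\'evy process $L$ and every concave modulus. For isotropic stable noise the threshold is unchanged when $\psi$ is rotation valued and uniformly close to the identity, and beyond it there may be no strong solution.

\bigskip
\noindent{\bf Mathematics Subject Classification.} 60H10, 60G51, 60J76.
\end{abstract}

\section{Introduction}

Fix integers $d\ge2$ and $m\ge1$, a Polish space $U$, and a $\sigma$-finite measure $\nu$ on $U$. We study the stochastic differential equation (SDE)
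\begin{equation}\label{sde}
\d X(t)=b(X(t))\,\d t+\sigma(X(t))\,\d W(t)+\int_U c(X(t-),u)\,\widetilde N(\d t,\d u)
\end{equation}
in $\R^d$. Here $W$ is an $m$-dimensional Brownian motion and $\widetilde N$ is the compensated version of an independent Poisson random measure $N$ with intensity $\d t\,\nu(\d u)$. We always assume that $b$ and $\sigma$ are continuous, that $c$ is Borel, and that $x\mapsto c(x,\cdot)$ is continuous from $\R^d$ to $L^2(\nu)$. Locally Lipschitz coefficients give pathwise uniqueness. Exactly how far can this requirement be relaxed?

Without jumps the answer is classical. A modulus $\rho$ is admissible for the drift under Osgood's condition $\int_{0+}\d r/\rho(r)=\infty$. For the diffusion coefficient, Watanabe and Yamada \cite{WY} found the multidimensional condition $\int_{0+}r\rho(r)^{-2}\d r=\infty$ and counterexamples for $d\ge3$, and Swart \cite{Swart} gave a counterexample in the plane. See \cite{FZ} for related sufficient conditions. On the line much rougher coefficients are allowed \cite{YW}. Most work on jumps concerns this case; see \cite{Komatsu,BBC,FuLi,LiMytnik,Fournier,GWH}.

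For multidimensional equations with jumps, Xi and Zhu \cite[Theorems 2.4, 2.6 and 2.8]{XZ} proved pathwise uniqueness and strong existence under either of two Osgood type conditions. One measures $c(x,\cdot)-c(z,\cdot)$ in $L^1(\nu)$ and the other in $L^2(\nu)$. Different sufficient conditions appear in \cite{Dong} and, for nondegenerate noise and Sobolev coefficients, in \cite{XieZhang}. The sharpness results known to us concern particular noises. Tsuchiya \cite{Tsuchiya} treated isotropic stable noise with a diagonal coefficient matrix and showed by an example that his condition is nearly best possible. Masunaga \cite{Masunaga} obtained sharp conditions for relativistic stable noise.

Our first aim is an exact condition for \eqref{sde}. Theorem \ref{thm-unique} gives pathwise uniqueness under one assumption that contains both conditions of \cite{XZ}. Theorem \ref{thm-sharp} shows that it cannot be improved, whatever the measure $\nu$. If $b$, $\sigma$ and $c(\cdot,u)$ are only known to have concave moduli $\rho_1$, $\rho_2$ and $h(\cdot,u)$, then pathwise uniqueness is guaranteed if and only if
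\begin{equation}\label{test1}
\int_{0+}\frac{r\,\d r}{r\rho_1(r)+\rho_2(r)^2+\int_U\bigl[h(r,u)^2\wedge r\,h(r,u)\bigr]\nu(\d u)}=\infty .
\end{equation}

Next we turn to the equation
\begin{equation}\label{levy}
\d X(t)=\psi(X(t-))\,\d L(t),\qquad \psi:\R^d\to\R^{d\times m},
\end{equation}
where $L$ is a L\'evy process. The compensator of the jumps is now tied to $\psi$, and cancellations make far rougher coefficients admissible. The condition of \cite[Proposition 7.1]{XZ} allows the modulus $r\log^{1/2}(1/r)$ and does not depend on $L$. Theorem \ref{thm-levy} gives the necessary and sufficient condition for every $L$ and every concave modulus. It is a series test built from an explicit function $\Phi$ of the L\'evy triplet. Except when both the noise is very sparse and the modulus is not H\"older, it reduces to
\begin{equation}\label{test2}
\int_{0+}\frac{\d r}{r\,\Phi(\rho(r)/r)}=\infty ,
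\end{equation}
and in the exceptional case \eqref{test2} can give the wrong answer. For instance, the exact power of the logarithm is $1/\alpha$ for every strictly $\alpha$-stable process, while gamma noise admits the modulus $r\exp(\log^{1/2}(1/r))$.

The counterexamples behind these theorems vanish at the origin, so one may ask whether nondegeneracy helps. Theorem \ref{thm-nondeg} shows that it does not for a class of isotropic noises containing the $\alpha$-stable ones, $0<\alpha<2$. We do not settle the nondegenerate problem for general L\'evy noise.

Several ingredients are borrowed. Logarithmic distances between solutions were used in \cite{CD}. The truncated integrand in \eqref{H} below occurs, at the single scale $s=|x-z|$, in the Feller criterion \cite[Assumption 4.3]{XZ}. Letting the noise act across the radius goes back to \cite{Swart}, and multiscale nondegenerate counterexamples go back to \cite{Barlow,BBC}. The function $\Phi$ is a logarithmic variant of Pruitt's function \cite{Pruitt}.

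Section \ref{s2} proves pathwise uniqueness for \eqref{sde}, and Section \ref{s3} proves the necessity of \eqref{test1}. Section \ref{s4} treats \eqref{levy}, and Section \ref{s5} treats nondegenerate coefficients. Four technical lemmas are proved in Appendix \ref{app}.

We write $|A|$ for the Euclidean or Hilbert--Schmidt norm and identify $\R^2$ with $\C$. The positive constants $C$ and $c_1$ may change from line to line. The generator of \eqref{sde} is
\[
\LL f(x)=\lan Df(x),b(x)\ran+\tfrac12\tr\bigl(\sigma\sigma^T(x)D^2f(x)\bigr)+\int_U\bigl[f(x+c(x,u))-f(x)-\lan Df(x),c(x,u)\ran\bigr]\nu(\d u).
\]
For $x,z\in\R^d$ put $y=x-z$, $\Sigma=\sigma(x)-\sigma(z)$ and $w=c(x,u)-c(z,u)$. The difference of two solutions with the same noise is governed by
\[
\LT f(x,z)=\lan Df(y),b(x)-b(z)\ran+\tfrac12\tr\bigl(\Sigma\Sigma^TD^2f(y)\bigr)+\int_U\bigl[f(y+w)-f(y)-\lan Df(y),w\ran\bigr]\nu(\d u).
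\]

\section{Pathwise Uniqueness}\label{s2}

Solutions are c\`adl\`ag, adapted, and defined up to their explosion time. \emph{Pathwise uniqueness} means that two solutions with the same noise and the same, possibly random, initial value coincide up to that time. A solution is \emph{strong} if it is adapted to the augmented filtration of the noise.

We call the coefficients \emph{bounded} if $b$, $\sigma$ and $\|c(x,\cdot)\|_{L^2(\nu)}$ are bounded. In that case we use two known facts. The martingale problem for $\LL$ on $C_c^2(\R^d)$ has a c\`adl\`ag solution for every initial law (\cite[Theorem 2.2]{Stroock}, \cite[Section 4.5]{EK}). Every such solution has the law of a weak solution of \eqref{sde} (\cite[Theorem 2.3]{Kurtz11}). Both facts also apply to the equation in $\R^{2d}$ for a pair of solutions with the same noise.

For $s>0$ set
\begin{equation}\label{H}
H_{x,z}(s)=2\lan x-z,b(x)-b(z)\ran+|\sigma(x)-\sigma(z)|^2+\int_U\bigl(|w|^2\wedge4s|w|\bigr)\nu(\d u).
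\end{equation}
This is a continuous, nondecreasing and concave function of $s$.

\begin{Assumption}\label{A1}
For each $R>0$ there are $\delta_R\in(0,1]$ and a nonincreasing function $\gamma_R:(0,\delta_R]\to(0,\infty)$ with $\int_{0+}\frac{\d s}{s\gamma_R(s)}=\infty$ such that
\[
H_{x,z}(s)\le s^2\gamma_R(s)\qquad\text{whenever }|x|\vee|z|\le R\text{ and }0<|x-z|\le s\le\delta_R .
\]
\end{Assumption}

\begin{thm}\label{thm-unique}
Assumption \ref{A1} implies pathwise uniqueness for \eqref{sde}.
\end{thm}

\begin{rem}
Write $r=|x-z|$. Assumption 2.3 of \cite{XZ} bounds the first two terms of \eqref{H} by $\kappa_Rr\rho(r)$ and $\int|w|\,\d\nu$ by $\kappa_R\rho(r)$. Assumption 2.5 there bounds the first two terms plus $\int|w|^2\d\nu$ by $\kappa_R\varrho(r^2)$. In both cases the function $\rho$ or $\varrho$ is nondecreasing, concave and satisfies Osgood's condition. They imply Assumption \ref{A1} with $\gamma_R(s)=5\kappa_R\rho(s)/s$ and $\gamma_R(s)=\kappa_R\varrho(s^2)/s^2$, respectively. Example \ref{ex1} shows that the extension is strict.
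\end{rem}

Our test functions are $F_\e(y)=\frac12\log(1+|y|^2/\e^2)$. With $g=(\e^2+|y|^2)^{1/2}$ we have $DF_\e(y)=y/g^2$ and $D^2F_\e(y)\le I/g^2$. The inequality $\log(1+t)\le t$ and the triangle inequality give
\begin{equation}\label{Fjump}
F_\e(y+w)-F_\e(y)-\lan DF_\e(y),w\ran\le\frac{|w|^2}{2g^2},\qquad F_\e(y+w)-F_\e(y)\le\log\Bigl(1+\frac{|w|}g\Bigr).
\end{equation}
The first left-hand side is therefore also at most $2|w|/g$, and
\begin{equation}\label{LF}
\LT F_\e(x,z)\le H_{x,z}(g)/(2g^2).
\end{equation}
The next lemma combines infinitely many of these functions. It will be used again in Section \ref{s4}.

\begin{lem}\label{lem-scales}
Suppose that for each $R>0$ there are constants $\delta,C>0$, numbers $\e_n>0$ with $\e_0\le\frac12$ and $\e_{n+1}\le\e_n^2$, and a nondecreasing sequence $\Gamma_n>0$ such that $\sum_n\log(1/\e_n)/\Gamma_n=\infty$. Suppose also that, whenever $|x|\vee|z|\le R$ and $0<|x-z|\le\delta$, there is an integer $k\ge0$ with
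\begin{equation}\label{scales}
\LT F_{\e_n}(x,z)\le C\,\Gamma_{n\wedge k}\quad\text{for all }n,\qquad \LT F_{\e_n}(x,z)\le C\e_n\Gamma_n\quad\text{for }n\le k-2 .
\end{equation}
Then pathwise uniqueness holds for \eqref{sde}.
\end{lem}

\begin{proof}
Let $\ell_n=\log(1/\e_n)\ge2^n\log2$ and $\ell_{-1}=0$. If $\Gamma_n$ is bounded, replace it by $\Gamma_n+n$, so that $\Gamma_n\to\infty$ in all cases. The weights $a_n=1/\Gamma_n-1/\Gamma_{n+1}\ge0$ satisfy
\[
\sum_{n\ge k}a_n=\frac1{\Gamma_k},\qquad \sum_na_n\ell_n=\sum_n\frac{\ell_n-\ell_{n-1}}{\Gamma_n}\ge\frac12\sum_n\frac{\ell_n}{\Gamma_n}=\infty .
\]
Put $V_j=\sum_{n\le j}a_nF_{\e_n}$. Since $F_{\e_n}(y)\ge\ell_n+\log|y|$, we have $V_j(y)\uparrow\infty$ for $y\ne0$. Splitting the sum into $n\ge k$, $n=k-1$ and $n\le k-2$, we obtain from \eqref{scales} that $\LT V_j\le C(2+\sum_n\e_n)\le3C$. On the diagonal $\LT V_j=0$.

Let $X,Z$ be solutions with $X(0)=Z(0)$, and let $\Delta=X-Z$. Let $\tau$ be the first time that $|X|\vee|Z|>R$ or $|\Delta|>\delta$. It\^o's formula gives $\E V_j(\Delta(t\wedge\tau))\le3Ct$. Letting $j\to\infty$ and using right continuity, we find that $\Delta(\cdot\wedge\tau)\equiv0$ almost surely. So $\tau$ is the first time that $|X|\vee|Z|>R$. Now let $R\to\infty$.
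\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
Fix $R$ and write $\gamma=\gamma_R$. Take $\delta=\e_0=\delta_R/2$, $\e_{n+1}=\e_n^2$ and $\Gamma_n=\gamma(\e_{n+2})$. Since $\int_{\e_{n+3}}^{\e_{n+2}}\frac{\d s}{s\gamma(s)}\le4\log(1/\e_n)/\Gamma_n$, the series in Lemma \ref{lem-scales} diverges.

Fix $x,z$ with $|x|\vee|z|\le R$ and $0<r=|x-z|\le\delta$. Write $H=H_{x,z}$ and $g_n=(\e_n^2+r^2)^{1/2}\in[r,\delta_R]$. If $H<0$ on $[r,\delta_R]$, then \eqref{scales} follows at once from \eqref{LF}. Otherwise let $t_0$ be the smallest $t\in[r,\delta_R]$ with $H(t)\ge0$, and let $k$ be the smallest $n\ge0$ with $\e_{n+2}<t_0$.

For every $n$, either $g_n<t_0$ and $H(g_n)<0$, or $H(g_n)/g_n^2\le\gamma(g_n)\le\gamma(t_0)\le\Gamma_k$. Hence $\LT F_{\e_n}\le\Gamma_k$. If $n<k$, then $t=\e_{n+1}$ satisfies $2t_0\le t\le g_n$. By concavity, and because $H(g_n)\ge H(t_0)\ge0$,
\[
t^2\gamma(t)\ge H(t)\ge\frac{t-t_0}{g_n-t_0}H(g_n)\ge\frac t{2g_n}H(g_n).
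\]
Thus $\LT F_{\e_n}\le t\gamma(t)/g_n\le\e_n\Gamma_n$ for $n<k$. This proves \eqref{scales}.
\end{proof}

\begin{cor}
Suppose that Assumption \ref{A1} holds and that
\[
2\lan x,b(x)\ran+|\sigma(x)|^2+\int_U|c(x,u)|^2\nu(\d u)\le\kappa\bigl[|x|^2\zeta(|x|^2)+1\bigr],\qquad x\in\R^d,
\]
where $\kappa>0$ and $\zeta\ge1$ is nondecreasing and $C^1$ with $\int_0^\infty\frac{\d r}{r\zeta(r)+1}=\infty$. Then \eqref{sde} has a unique non-explosive strong solution for every starting point.
\end{cor}

\begin{proof}
Multiplying the coefficients by a cutoff function gives a weak solution up to the exit time from any ball. By Theorem \ref{thm-unique} and the Yamada--Watanabe theorem in the form \cite[Theorem 1.5]{Kurtz14}, these stopped solutions are strong and consistent. The growth condition excludes explosion by \cite[Theorem 2.2]{XZ}, whose proof does not use $m=d$.
\end{proof}

\section{Necessity of the Integral Condition}\label{s3}

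A \emph{modulus} is a continuous, nondecreasing and concave function $\rho$ on $[0,\infty)$ that vanishes at $0$ and is constant on $[1,\infty)$. Note that $\rho(r)/r$ is then nonincreasing. Fix moduli $\rho_1,\rho_2$ and a Borel function $h$ such that each $h(\cdot,u)$ is a modulus and $h(1,\cdot)\in L^2(\nu)$. Put
\[
\gamma(r)=\frac{\rho_1(r)}r+\frac{\rho_2(r)^2}{r^2}+\int_U\Bigl(\frac{h(r,u)^2}{r^2}\wedge\frac{h(r,u)}r\Bigr)\nu(\d u).
\]
This function is nonincreasing, and we exclude the trivial case $\gamma\equiv0$. Condition \eqref{test1} says that $\int_{0+}\frac{\d r}{r\gamma(r)}=\infty$.

\begin{Assumption}\label{A2}
For each $R>0$ there is $K_R$ such that, for $|x|\vee|z|\le R$, $r=|x-z|$ and $u\in U$,
\[
|b(x)-b(z)|\le K_R\rho_1(r),\quad|\sigma(x)-\sigma(z)|\le K_R\rho_2(r),\quad|c(x,u)-c(z,u)|\le K_Rh(r,u).
\]
\end{Assumption}

\begin{thm}\label{thm-sharp}
Pathwise uniqueness holds for all coefficients satisfying Assumption \ref{A2} if and only if \eqref{test1} holds. If \eqref{test1} fails, there is a counterexample with bounded coefficients and with $K_R$ independent of $R$.
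\end{thm}

The proof needs two lemmas. The first is a routine compactness statement and is proved in Appendix \ref{app}.

\begin{lem}\label{lem-limit}
Let the coefficients be bounded. Let $V\ge0$ be continuous on $[0,\infty)$, with $V(0)=0$ and $V(r)\le C(1+r)$. Suppose that $(X_j,Z_j)$ are pairs of solutions, each pair driven by a common noise, whose deterministic starting points all converge to $x$. If $\inf_j\E V(\sup_{t\le2}|X_j(t)-Z_j(t)|)>0$, then pathwise uniqueness fails for solutions starting from $x$.
\end{lem}

We use Lyapunov functions of the form
\begin{equation}\label{V}
V(r)=\sum_na_n\log(1+r/\e_n),\qquad a_n>0,\quad0<\e_n\le\tfrac12,\quad\sum_na_n\log(1/\e_n)<\infty .
\end{equation}
Such a $V$ is increasing, satisfies the conditions of Lemma \ref{lem-limit}, and is smooth on $(0,\infty)$. The function
\[
v(r)=rV'(r)=\sum_na_n\frac r{r+\e_n}
\]
is nondecreasing and $v(r)/r$ is nonincreasing. In particular $V$ is a convex function of $\log r$.

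\begin{lem}\label{lem-escape}
Let the coefficients be bounded and vanish at $x=0$, and let $|x+c(x,u)|\ge|x|/2$ for all $x,u$. Suppose that for some $V$ as in \eqref{V} and some $\delta,c_0>0$,
\[
\LL\log|x|\ge0\quad\text{and}\quad\LL V(|x|)\ge c_0\qquad\text{for }0<|x|\le\delta .
\]
Then pathwise uniqueness fails for solutions starting from $0$.
\end{lem}

\begin{proof}
Let $X$ be a solution starting from $x$, where $0<|x|<\delta$. For $0<\eta<|x|\wedge1$ let $\tau$ and $T_\eta$ be the first times that $|X|>\delta$ and $|X|<\eta$. Up to and including $T_\eta$ we have $|X|\ge\eta/2$, so It\^o's formula applies to both functions. First,
\[
\log|x|\le\E\log|X(1\wedge\tau\wedge T_\eta)|\le\P\{T_\eta\le1\wedge\tau\}\log\eta+\E\sup_{t\le1}|X(t)| ,
\]
so $\P\{T_\eta\le1\wedge\tau\}\to0$ as $\eta\to0$. Second, $X^*=\sup_{t\le2}|X(t)|$ satisfies $\E V(X^*)\ge c_0\E[1\wedge\tau\wedge T_\eta]$. Letting $\eta\to0$ gives $\E V(X^*)\ge c_0\P\{\tau>1\}$. Since also $\E V(X^*)\ge V(\delta)\P\{\tau\le1\}$, we get $\E V(X^*)\ge\frac12(c_0\wedge V(\delta))$. Let $x\to0$ and apply Lemma \ref{lem-limit} with $Z_j\equiv0$.
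\end{proof}

We also need the following observation. Let $\Xi(r)$ be bounded and Lipschitz in $\log r$, and let $\rho$ be a modulus. Then $f(x)=\rho(|x|)\,\Xi(|x|)\,x/|x|$, with $f(0)=0$, satisfies
\begin{equation}\label{modcheck}
|f(x)-f(z)|\le C\rho(|x-z|),\qquad x,z\in\C,
\end{equation}
where $C$ depends only on $\Xi$. Indeed, for $0<|z|\le|x|$ the left side is at most a constant times $\rho(|x|)-\rho(|z|)+\rho(|z|)(1\wedge|x-z|/|z|)$, which is at most $2\rho(|x-z|)$ by concavity.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
The moduli are nondecreasing, so Assumption \ref{A2} gives $H_{x,z}(s)\le Cs^2\gamma(s)$ for $s\ge|x-z|$ and $|x|\vee|z|\le R$. Sufficiency follows from Theorem \ref{thm-unique}.

Suppose that \eqref{test1} fails. It is enough to treat $d=2$, since further coordinates can be given zero coefficients. For $x\in\C\setminus\{0\}$ and $r=|x|$ define
\[
b(x)=\frac{\rho_1(r)}r\,x,\qquad\sigma(x)\,\d W=i\,\frac{\rho_2(r)}r\,x\,\d W_1,\qquad c(x,u)=\Bigl(i-\frac12\Bigr)\frac{h(r,u)}r\,x ,
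\]
and let all three vanish at $0$. They satisfy Assumption \ref{A2} by \eqref{modcheck}. Also $|1+(i+\theta)t|\ge(1+\theta^2)^{-1/2}$ for all real $t$ and $\theta$, so $|x+c(x,u)|\ge|x|/2$. We compute
\[
\LL\log|x|=\frac{\rho_1(r)}r+\frac{\rho_2(r)^2}{2r^2}+\int_Uf\Bigl(\frac{h(r,u)}r\Bigr)\nu(\d u),\qquad f(t)=\frac12\log\Bigl(1-t+\frac54t^2\Bigr)+\frac t2 .
\]
For $t\ge0$ we have $f'(t)=\frac{6t+5t^2}{2(4-4t+5t^2)}\ge\frac12(t\wedge1)$, so $f(t)\ge\frac14(t^2\wedge t)$. Hence $\LL\log|x|\ge\gamma(r)/4$.

In \eqref{V} take $\e_n=2^{-2^n}$ and $a_n=1/\gamma(\e_{n-1})$ for $n\ge2$. This is allowed because $a_n\log(1/\e_n)\le4\int_{\e_{n-1}}^{\e_{n-2}}\frac{\d s}{s\gamma(s)}$. For $\e_n\le r\le\e_{n-1}$ we have $v(r)\ge a_n/2\ge1/(2\gamma(r))$. Since $V$ is convex in $\log r$, it follows that $\LL V(|x|)\ge v(r)\LL\log|x|\ge1/8$ for $0<r\le\e_1$. Lemma \ref{lem-escape} completes the proof.
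\end{proof}

\begin{exm}\label{ex1}
Let $U=\{u\in\R^d:0<|u|\le1\}$ and $\nu(\d u)=|u|^{-d-\alpha}\d u$ with $1<\alpha<2$. Let $b$ and $\sigma$ be Lipschitz, and let $h(r,u)=|u|\,r\log^\beta(1/r)$ for small $r$, where $\beta>0$. Then $\gamma(r)\asymp\log^{\alpha\beta}(1/r)$, so pathwise uniqueness is guaranteed exactly when $\beta\le1/\alpha$. For this class the $L^1$ condition of \cite{XZ} does not apply, and the $L^2$ condition requires $\beta\le1/2$.
\end{exm}

\section{SDEs Driven by L\'evy Processes}\label{s4}

Let $L$ be any L\'evy process in $\R^m$, with triplet $(\mu,Q,\nu)$ relative to the truncation $|u|\le1$. For $\xi>0$ define $\mu_\xi=\mu-\int_{1/\xi<|u|\le1}u\,\nu(\d u)$ and
\begin{equation}\label{Phi}
\Phi(\xi)=\xi|\mu_\xi|+\xi^2\tr Q+\int_{|u|\le1}\log(1+\xi^2|u|^2)\,\nu(\d u).
\end{equation}
Let $\rho$ be a nonzero modulus, normalized by $\rho(1)=1$, so that $r\le\rho(r)\le1$ on $[0,1]$. Define
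\begin{equation}\label{rn}
r_0=\tfrac12,\qquad\rho(r_{n+1})=r_n^2,\qquad\xi(r)=\rho(r)/r,\qquad\xi_n=\xi(r_n).
\end{equation}
Then $r_{n+1}\le r_n^2$, and $\xi_n$ is nondecreasing with $1\le\xi_n\le1/r_n$.

\begin{Assumption}\label{A3}
For each $R>0$ there is $K_R\ge1$ such that $|\psi(x)-\psi(z)|\le K_R\rho(|x-z|)$ for $|x|\vee|z|\le R$.
\end{Assumption}

Our main result on \eqref{levy} is the following, in which $1/0=\infty$.

\begin{thm}\label{thm-levy}
Pathwise uniqueness holds for \eqref{levy}, for every $\psi$ satisfying Assumption \ref{A3}, if and only if
\begin{equation}\label{series}
\sum_{n=0}^\infty\frac{\log(1/r_n)}{\Phi\bigl(\rho(r_n)/r_n\bigr)}=\infty .
\end{equation}
If the series converges, there is a counterexample with $\psi$ bounded and $K_R$ independent of $R$.
\end{thm}

Jumps of size greater than one occur at isolated times and can be removed by interlacing. Uniqueness between consecutive large jumps gives uniqueness. Conversely, for bounded $\psi$, two different solutions for the truncated noise can be continued after each large jump by weak existence for the pair equation. So in the proofs we assume that $\nu$ is carried by $\{|u|\le1\}$. Then \eqref{levy} is \eqref{sde} with $b=\psi\mu$, $\sigma=\psi Q^{1/2}$ and $c(x,u)=\psi(x)u$. If $\Phi$ vanishes somewhere, then $L\equiv0$, so we also assume $\Phi>0$.

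We shall use the bounds
\begin{equation}\label{Phiprop}
\Phi(\eta)\le3\Phi(\xi)\quad\text{and}\quad\Phi(\xi)\le3(\xi/\eta)^2\Phi(\eta)\quad\text{for }\eta\le\xi,\qquad\Phi(\eta)\le C\eta\quad\text{for }\eta\le1 .
\end{equation}
The last is immediate. For the first two, note that $\mu_\eta-\mu_\xi$ is the integral of $u$ over $\{1/\xi<|u|\le1/\eta\}$. On this set $\eta|u|\le2\log(1+\xi^2|u|^2)$ and $\xi|u|\le2(\xi/\eta)^2\log(1+\eta^2|u|^2)$.

Next let $A=\psi(x)-\psi(z)$ and suppose that $|A|\le\eta g$, where $g=(\e^2+|x-z|^2)^{1/2}$. In $\LT F_\e$, move the compensator of the jumps $|u|>1/\eta$ into the drift. Apply the first inequality of \eqref{Fjump} for $|u|\le1/\eta$ and the second for $|u|>1/\eta$. This gives
\begin{equation}\label{LFlevy}
\LT F_\e(x,z)\le\eta|\mu_\eta|+\frac{\eta^2}2\tr Q+\frac12\int_{|u|\le1/\eta}\eta^2|u|^2\d\nu+\int_{|u|>1/\eta}\log(1+\eta|u|)\,\d\nu\le\Phi(\eta).
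\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-levy}: sufficiency]
We apply Lemma \ref{lem-scales} with $\e_n=r_n$, $\delta=r_0$ and $\Gamma_n=\max_{j\le n}\Phi(\xi_j)\le3\Phi(\xi_n)$. Let $|x|\vee|z|\le R$ and $0<r=|x-z|\le r_0$, and let $k$ be the smallest index with $r_k<r$. For every $n$,
\[
\frac{|A|}{(r_n^2+r^2)^{1/2}}\le K_R\frac{\rho(r)}{r\vee r_n}\le K_R\bigl(\xi(r)\wedge\xi_n\bigr)\le K_R\,\xi_{n\wedge k}.
\]
If $n\le k-2$, then $r\le r_{n+1}$, so the same quotient is at most $K_R\rho(r_{n+1})/r_n=K_Rr_n$. Now \eqref{LFlevy} and \eqref{Phiprop} give \eqref{scales}.
\end{proof}

For necessity we let $\psi(x)$ act by a complex multiple of $x$, as in Section \ref{s3}. The direction in which $L$ is most active, and the sign of its effective drift $\mu_\xi$, may change with the scale. The coefficient has to follow both without losing its modulus. The next two lemmas, proved in Appendix \ref{app}, make this possible.

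\begin{lem}\label{lem-select}
Let $B(\ell)$, $\ell\in\R$, be a Lipschitz family of symmetric nonnegative definite $m\times m$ matrices with $\tr B(\ell)\ge3/4$. Then there is a Lipschitz map $\omega:\R\to\R^m$ with $|\omega|\le1$ and $\lan\omega(\ell),B(\ell)\omega(\ell)\ran\ge1/(5m)$ for all $\ell$.
\end{lem}

Let $V$ be as in \eqref{V}, or let $V=\log$, in which case $v\equiv1$. Define
\[
q(r,t)=\frac{V(r\sqrt{1+t^2})-V(r)}{v(r)}=\int_0^{t^2}\frac{v(r\sqrt{1+p})}{v(r)}\,\frac{\d p}{2(1+p)} .
\]
The integrand is nonincreasing in $p$ and lies between $1/(2(1+p))$ and $1/2$. Together with the monotonicity of $v(r)$ and $v(r)/r$, this gives, for $0<\lambda\le1$,
\begin{equation}\label{q}
\begin{gathered}
\tfrac12\log(1+t^2)\le q(r,t)\le\tfrac12t^2,\qquad\lambda^2q(r,t)\le q(r,\lambda t)\le q(r,t),\\
\lambda\,q(r,t)\le q(\lambda r,t)\le\lambda^{-1}q(r,t).
\end{gathered}
\end{equation}
With $\xi=\xi(r)$, set
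\[
M(r)=\xi^2Q+\int q(r,\xi|u|)\frac{uu^T}{|u|^2}\,\nu(\d u),\qquad D(r)=\xi\mu-\int\frac{\xi^2|u|^2}{1+\xi^2|u|^2}\,\xi u\,\nu(\d u).
\]

\begin{lem}\label{lem-gen}
Let $d=2$, $x\in\C\setminus\{0\}$ and $r=|x|$. Suppose that $\psi(x)u=(i+\theta)\,\xi(r)\lan\omega,u\ran\,x$, where $|\theta|\le1/16$ and $|\omega|\le1$. Then
\[
\frac{\LL V(|x|)}{v(r)}\ge\theta\lan\omega,D(r)\ran+\frac14\lan\omega,M(r)\omega\ran-8\theta^2\tr M(r).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-levy}: necessity]
Suppose that the series converges. As before we may take $d=2$. The function
\[
V(r)=\sum_{n\ge0}\frac1{\Phi(\xi_n)}\log\Bigl(1+\frac r{r_n^3}\Bigr)
\]
has the form \eqref{V}. Let $q$, $M$ and $D$ be associated with it, and put $P=|D|+\tr M>0$. We write $s=\xi|u|$ and use repeatedly that $s^2/(1+s^2)\le2q(r,s)$.

\emph{Step 1: the coefficient.} The function $\log\xi(r)$ is $1$-Lipschitz in $\log r$. By \eqref{q}, $\log q(r,\xi(r)|u|)$ is $3$-Lipschitz in $\log r$. Denoting by a prime the derivative in $\log r$, we thus have $|M'|\le3\tr M$ almost everywhere. Moreover,
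\[
|D'|\le|\xi\,\partial_\xi D|\le|D|+\int\frac{2s^3}{(1+s^2)^2}\,\d\nu\le|D|+2\tr M .
\]
Hence $M/P$ and $D/P$ are bounded and Lipschitz in $\log r$, and so is $B=M/P+DD^T/P^2$. With $p=|D|/P$ we have $\tr B=1-p+p^2\ge3/4$. Let $\omega(r)$ be given by Lemma \ref{lem-select} in the variable $\ell=\log r$, and define
\[
\theta(r)=\frac{\lan\omega(r),D(r)\ran}{16P(r)},\qquad\psi(x)u=\bigl(i+\theta(|x|)\bigr)\,\xi(|x|)\,\lan\omega(|x|),u\ran\,x,\qquad\psi(0)=0 .
\]
This $\psi$ is bounded, has modulus $C\rho$ by \eqref{modcheck}, and satisfies $|x+\psi(x)u|\ge|x|/2$.

\emph{Step 2: the generator.} By the choice of $\theta$, we have $8\theta^2\tr M\le8\theta^2P=\frac12\theta\lan\omega,D\ran$. Lemma \ref{lem-gen} gives
\begin{equation}\label{LV}
\frac{\LL V(|x|)}{v(r)}\ge\frac{\lan\omega,D\ran^2}{32P}+\frac14\lan\omega,M\omega\ran\ge\frac P{32}\lan\omega,B\omega\ran\ge\frac P{160m}.
\end{equation}
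By \eqref{q}, the matrix associated with the function $\log$ is at most $M$. So the same lemma gives $\LL\log|x|\ge\theta\lan\omega,D\ran-8\theta^2P\ge0$.

\emph{Step 3: a lower bound for $vP$.} Since $s\,\bigl|\frac{s^2}{1+s^2}-I_{\{s>1\}}\bigr|\le\frac{s^2}{1+s^2}$, we have $|D-\xi\mu_\xi|\le2\tr M$. Therefore
\[
3vP\ge v\xi|\mu_\xi|+v\xi^2\tr Q+\int\bigl[V(r\sqrt{1+s^2})-V(r)\bigr]\d\nu .
\]
Let $r_{n+1}\le r\le r_n$ and $\eta=\rho(r)/(r+r_n^3)\le\xi$. On the right keep only the $n$th term of $V$, and use $\sqrt{1+s^2}-1\ge\frac13s(1\wedge s)$. We obtain
\[
9\,\Phi(\xi_n)\,vP\ge\eta|\mu_\xi|+\eta^2\tr Q+J,\qquad J=\int\log\bigl(1+\eta|u|(1\wedge\xi|u|)\bigr)\d\nu .
\]
Considering $\xi|u|\le1$ and $\xi|u|>1$ separately, we see that $\int\log(1+\eta^2|u|^2)\,\d\nu\le2J$. Also $\eta|\mu_\eta-\mu_\xi|\le\int_{1/\xi<|u|\le1/\eta}\eta|u|\,\d\nu\le2J$. It follows that $36\,\Phi(\xi_n)vP\ge\Phi(\eta)$.

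Finally, $\rho(r)\ge\rho(r_{n+1})=r_n^2$, so that
\[
\eta\ge\tfrac12\bigl(\xi(r)\wedge\rho(r)r_n^{-3}\bigr)\ge\tfrac12\bigl(\xi_n\wedge r_n^{-1}\bigr)=\tfrac12\xi_n .
\]
By \eqref{Phiprop}, $\Phi(\eta)\ge\Phi(\xi_n)/36$. Thus $vP\ge36^{-2}$ on $(0,r_0]$, and \eqref{LV} allows us to apply Lemma \ref{lem-escape}.
\end{proof}

\begin{cor}\label{cor-integral}
Suppose that $\rho(r)\le Cr^\beta$ for some $\beta>0$, or that $\int_1^\infty\frac{\d\xi}{\xi\Phi(\xi)}<\infty$. Then \eqref{series} is equivalent to \eqref{test2}. In particular, for any $\beta\in(0,1)$, pathwise uniqueness holds for all locally $\beta$-H\"older $\psi$ if and only if $\int_1^\infty\frac{\d\xi}{\xi\Phi(\xi)}=\infty$.
\end{cor}

\begin{proof}
Let $\ell_n=\log(1/r_n)$ and $\Lambda(\ell)=\Phi(\xi(e^{-\ell}))$, so that the integral in \eqref{test2} is $\int^\infty\d\ell/\Lambda(\ell)$. By \eqref{Phiprop}, for every $p>1$,
\[
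\frac1{3p}\int_{\ell_n}^{p\ell_n}\frac{\d\ell}{\Lambda(\ell)}\le\frac{\ell_n}{\Phi(\xi_n)}\le6\int_{\ell_n/2}^{\ell_n}\frac{\d\ell}{\Lambda(\ell)} .
\]
The intervals on the right do not overlap, so \eqref{series} implies \eqref{test2}. If $\rho(r)\le Cr^\beta$, then $\ell_{n+1}\le p\ell_n$ for a fixed $p$, and the converse follows. In the other case take $p=4$. For $4\ell_n\le\ell\le\ell_{n+1}$ we have $\xi(e^{-\ell})\ge r_n^2e^\ell\ge e^{\ell/2}$. These remaining intervals therefore contribute at most $6\int_1^\infty\frac{\d\xi}{\xi\Phi(\xi)}<\infty$. The last assertion is the case $\rho(r)=r^\beta\wedge1$.
\end{proof}

\begin{exm}
Here $\asymp$ refers to large $\xi$ or to small $r$ and $s$.
\begin{enumerate}
\item[(i)] Let $L\not\equiv0$ be strictly $\alpha$-stable, $0<\alpha\le2$, with any spectral measure. Then $\Phi(\xi)\asymp\xi^\alpha$, and the exact condition is $\int_{0+}r^{\alpha-1}\rho(r)^{-\alpha}\d r=\infty$. For $\rho(r)\asymp r\log^\beta(1/r)$ it reads $\beta\le1/\alpha$. When $\alpha<1$ this goes beyond Osgood's condition.
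\item[(ii)] Let $L$ be $1$-stable but not strictly so. Then $\Phi(\xi)\asymp\xi\log\xi$. The modulus $r\log(1/r)$ is admissible, while the Osgood modulus $r\log(1/r)\log\log(1/r)$ is not.
\item[(iii)] Let the components of $L$ be independent gamma processes. Then $\Phi(\xi)\asymp\log^2\xi$. For $0<\beta<1$, the modulus $r\exp(\log^\beta(1/r))$ is admissible exactly when $\beta\le1/2$.
\item[(iv)] Let $L$ be symmetric with $Q=0$ and $\nu\{|u|>s\}\asymp\log\log(1/s)$. Then $\Phi(\xi)\asymp\log\xi\,\log\log\xi$. Now \eqref{test2} holds for every $\rho$, and all H\"older coefficients give uniqueness. For $\rho(r)=2/\log(e^2/r)$ on $(0,1]$, however, the $n$th term of \eqref{series} is of order $1/\log(1/r_{n-1})$, so uniqueness can fail. The series test therefore cannot be replaced by \eqref{test2} in general.
\end{enumerate}
\end{exm}

\section{Nondegenerate Coefficients}\label{s5}

\begin{Assumption}\label{A4}
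We have $m=d$, the law of $L$ is rotation invariant, and there is $C_0$ such that $0<\Phi(\xi)\le C_0\,\nu\{1/\xi<|u|\le1\}$ for all large $\xi$.
\end{Assumption}

This covers the isotropic $\alpha$-stable processes with $0<\alpha<2$, and their relativistic, tempered and truncated versions. By Theorem \ref{thm-levy}, condition \eqref{series} gives uniqueness for all $\psi$ with modulus $\rho$. The following result shows that it remains necessary for uniformly invertible $\psi$.

\begin{thm}\label{thm-nondeg}
Suppose that Assumption \ref{A4} holds and that the series in \eqref{series} converges. For every $\e>0$ there is $\psi:\R^d\to SO(d)$ with $|\psi-I|\le\e$ and $|\psi(x)-\psi(z)|\le C\rho(|x-z|)$ that has the following property. For every starting point, \eqref{levy} has a weak solution, which is unique in law, but pathwise uniqueness fails and there is no strong solution.
\end{thm}

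We first construct $\psi$. Assumption \ref{A4} forces $\mu=0$ and $Q=0$, since $\nu\{|u|>1/\xi\}=o(\xi^2)$. Differentiating \eqref{Phi} gives $\Phi/C_0\le\xi\Phi'(\xi)\le2\Phi$ for large $\xi$, so that
\begin{equation}\label{scaling}
\lambda^{1/C_0}\le\Phi(\lambda\xi)/\Phi(\xi)\le\lambda^2\qquad\text{for }\lambda\ge1\text{ and large }\xi .
\end{equation}
By Corollary \ref{cor-integral} the integral in \eqref{test2} converges. Hence, with $s_n=2^{-2^n}$, the numbers $t_n=2^n/\Phi(\xi(s_n))$ are summable. Define $\Gamma_n$ and $\lambda_n$ by
\[
2^n/\Gamma_n=\sum_{j\ge0}2^{-|n-j|/2}t_j,\qquad\Phi(\lambda_n)=\Gamma_n .
\]
Then $\sum_n2^n/\Gamma_n<\infty$, $\lambda_n\le\xi(s_n)$ and $\sqrt2\le\Gamma_{n+1}/\Gamma_n\le2\sqrt2$. By \eqref{scaling}, $2^{1/4}\le\lambda_{n+1}/\lambda_n\le C$ for large $n$. For a large $n_0$ put
\[
\phi(x)=\sum_{n\ge n_0}\lambda_ns_n\Bigl(\sin\frac{x_1}{s_n}+\sin\frac{x_2}{s_n}\Bigr),\qquad G(r)=\sum_{n\ge n_0}\lambda_n(r\wedge s_n).
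\]
Splitting the last sum at $n$, we see that
\begin{equation}\label{G}
|\phi(x)-\phi(z)|\le4G(|x-z|),\qquad G(r)\le C\lambda_nr\quad\text{for }n\ge n_0\text{ and }r>s_{n+1}.
\end{equation}
Since $\lambda_nr\le\rho(r)$ for $r\le s_n$, and $G$ is constant on $[s_{n_0},\infty)$, we get $G\le C\rho$. Choose $n_0$ so large that $|\phi|\le1\wedge(\e/2)$. Let $\psi(x)$ be the rotation by the angle $\phi(x)$ in the plane of the first two coordinates.

By rotation invariance, any solution $X$ has the same deterministic semimartingale characteristics as $L$. Hence $X-X(0)$ is a L\'evy process with respect to the underlying filtration and has the law of $L$ (see \cite[Section II.4]{JS}).

Now remove the large jumps as in Section \ref{s4}. Consider two solutions $X,Z$ with the same noise whose difference $\Delta=X-Z$ starts in $\C\times\{0\}$. It stays there, and its jumps are $Au'$, where $A=e^{i\phi(x)}-e^{i\phi(z)}$ and $u'=u_1+iu_2$. Each $F_\eta$ is subharmonic on $\C$, so its means over circles centered at $y=x-z$ are at least $F_\eta(y)$. If $\eta\le|y|$ and the radius is at least $4|y|$, they exceed $F_\eta(y)$ by at least $\frac12\log\frac92>\frac12$. Averaging over rotations of $u'$, we obtain
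\begin{equation}\label{subh}
\LT F_\eta(x,z)\ge0,\qquad\LT F_\eta(x,z)\ge\tfrac12\,\nu\{|Au'|\ge4|y|\}\quad\text{if }\eta\le|y| .
\end{equation}
The second bound is useless where $\phi(x)$ is close to $\phi(z)$. The next lemma, proved in Appendix \ref{app}, shows that the solutions leave such positions quickly.

\begin{lem}\label{lem-window}
There are $n_1\ge n_0$ and $c_0>0$ such that for every such pair $X,Z$, every bounded stopping time $S$ and every $n\ge n_1$,
\[
\E\Bigl[\int_S^{S+4^{-n}}\LT F_{s_{n+2}}(X(t),Z(t))\,\d t\Bigm|\F_S\Bigr]\ge c_04^{-n}\Gamma_n\qquad\text{on }\{s_{n+1}<|\Delta(S)|\le s_n\}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-nondeg}]
Fix $x$ and put $\delta=s_{n_1}$. Let $Z(0)=x$ and $X(0)=x+y$, where $y\in\C\times\{0\}$ and $0<|y|<\delta$. By \eqref{subh}, $\log(\eta^2+|\Delta|^2)$ is a submartingale. Stop it at time $2$ or when $|\Delta|$ first falls below $\eta$, where $\eta<|y|$. This gives
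\[
\log|y|^2\le\P\Bigl\{\inf_{t\le2}|\Delta(t)|<\eta\Bigr\}\log(2\eta^2)+\E\log\Bigl(1+\sup_{t\le2}|\Delta(t)|^2\Bigr).
\]
Letting $\eta\to0$ shows that $\inf_{t\le2}|\Delta(t)|>0$ almost surely.

Define $S_0=0$, and $S_{j+1}=S_j+4^{-n}$ when $s_{n+1}<|\Delta(S_j)|\le s_n$. Stop at the first index $J$ for which $S_J\ge1$ or $|\Delta(S_J)|>\delta$. Then $J<\infty$ almost surely and $S_J\le2$. Put
\[
V(r)=\sum_{n\ge n_0}\frac1{2\Gamma_n}\log\Bigl(1+\frac{r^2}{s_{n+2}^2}\Bigr).
\]
Because $\sum2^n/\Gamma_n<\infty$, this increasing function satisfies the conditions of Lemma \ref{lem-limit}. Apply It\^o's formula to each term. All the resulting integrands are nonnegative by \eqref{subh}. Using Lemma \ref{lem-window} on each interval $[S_j,S_{j+1}]$ with $j<J$, we get
\[
\E V(|\Delta(S_J)|)\ge c_0\,\E S_J\ge c_0\,\P\{S_J\ge1\}.
\]
Also $\E V(|\Delta(S_J)|)\ge V(\delta)\P\{S_J<1\}$. Hence $\E V(\sup_{t\le2}|\Delta(t)|)\ge\frac12(c_0\wedge V(\delta))$, uniformly in $y$. By Lemma \ref{lem-limit} and interlacing, pathwise uniqueness fails from $x$.

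Weak solutions exist by Section \ref{s2} and interlacing, and all of them have the law of $x+L$. Since $L=\int_0^\cdot\psi(X(t-))^T\d X(t)$, the joint law of $(X,L)$ is unique as well. If one solution were a measurable function of $L$, every solution would be the same function of its driving noise. This would give pathwise uniqueness, so there is no strong solution.
\end{proof}

\begin{exm}
For isotropic $\alpha$-stable noise with $0<\alpha<2$ and $d\ge2$, every $\psi$ with modulus $r\log^{1/\alpha}(1/r)$ gives pathwise uniqueness. For each $\beta>1/\alpha$ there is a rotation valued $\psi$ with modulus $r\log^\beta(1/r)$ and no strong solution. It is H\"older continuous of every order less than one. This contrasts with the line, where the H\"older exponent $1/\alpha$ suffices when $\alpha>1$ \cite{Komatsu}.
\end{exm}

\appendix
\section{Technical Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-limit}]
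The pairs solve an equation of the form \eqref{sde} in $\R^{2d}$ with bounded coefficients. They are tight in the Skorokhod space by Aldous's criterion. The generator of the pair maps $C_c^2(\R^{2d})$ into bounded continuous functions, because $c$ is continuous in $L^2(\nu)$. So any limit point solves the martingale problem with initial point $(x,x)$. It is therefore the law of a pair $(X,Z)$ of solutions with a common noise.

The limit has no fixed time of discontinuity, so $\sup_{t\le2}|X_j-Z_j|$ converges in law along the subsequence. These variables are bounded in $L^2$ by Doob's inequality. Consequently $\E V(\sup_{t\le2}|X-Z|)>0$, and $X\ne Z$ with positive probability.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-select}]
The largest eigenvalue of $B(\ell)$ is at least $\lambda=3/(4m)$. Take an equally spaced grid $(\ell_j)_{j\in\mathbb Z}$ so fine that $|B(\ell)-B(\ell_j)|\le\lambda/8$ on $[\ell_j,\ell_{j+1}]$. Let $\omega_j$ be a unit eigenvector of $B_j=B(\ell_j)$ for its largest eigenvalue. Choose the signs so that $\lan\omega_j,\omega_{j+1}\ran\ge0$, and let $\omega$ be the piecewise linear interpolation.

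Then $\lan\omega_j,B_j\omega_{j+1}\ran\ge0$ and $\lan\omega_{j+1},B_j\omega_{j+1}\ran\ge7\lambda/8$. For $\omega(\ell)=(1-t)\omega_j+t\omega_{j+1}$ we get
\[
\lan\omega(\ell),B(\ell)\omega(\ell)\ran\ge\bigl((1-t)^2+t^2\bigr)\frac{7\lambda}8-\frac\lambda8\ge\frac{5\lambda}{16}\ge\frac1{5m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-gen}]
Write $\xi=\xi(r)$, $t=\xi\lan\omega,u\ran$ and $s=\xi|u|\ge|t|$. The Brownian part gives $\log|X|$ the drift $\frac12(1-\theta^2)\xi^2\lan\omega,Q\omega\ran$. Since $V$ is convex in $\log r$,
\begin{equation}\label{gen1}
\frac{\LL V(|x|)}{v(r)}\ge\theta\xi\lan\omega,\mu\ran+\frac{\xi^2}4\lan\omega,Q\omega\ran+\int\bigl[E(t)-\theta t\bigr]\d\nu ,
\end{equation}
where $E(t)=\bigl[V(r|1+(i+\theta)t|)-V(r)\bigr]/v(r)$. We claim that
\begin{equation}\label{gen2}
E(t)\ge\tfrac12q(r,t)+\theta t\,I_{\{|t|\le1\}} .
\end{equation}
Note that $|1+(i+\theta)t|^2\ge1+2\theta t+t^2$. If $|t|>1$, this is at least $1+t^2/2$, so $E(t)\ge q(r,t/\sqrt2)\ge\frac12q(r,t)$ by \eqref{q}. If $|t|\le1$, put $p=2\theta t/(1+t^2)$. Then $|p|\le1/16$, $p\ge2\theta t-t^2/8$ and $p^2\le t^2/64$. Convexity in $\log r$ gives
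\[
2E(t)\ge\log(1+t^2)+\log(1+p)\ge t^2\log2+p-p^2\ge2\theta t+\tfrac12t^2\ge2\theta t+q(r,t).
\]
This proves \eqref{gen2}.

Next we replace the indicator in \eqref{gen2} by $1/(1+s^2)$. The error is
\[
|\theta t|\,\Bigl|I_{\{|t|\le1\}}-\frac1{1+s^2}\Bigr|\le|\theta|(|t|\wedge1)\frac{s^2}{1+s^2}\le\frac{t^2\wedge1}{16}+\frac{4\theta^2s^2}{1+s^2}\le\frac14q(r,t)+8\theta^2q(r,s),
\]
where the last step uses \eqref{q}. Therefore
\[
E(t)-\theta t\ge-\theta t\,\frac{s^2}{1+s^2}+\frac14q(r,t)-8\theta^2q(r,s).
\]
By \eqref{q} again, $q(r,t)\ge\lan\omega,u/|u|\ran^2q(r,s)$. Inserting these bounds in \eqref{gen1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-window}]
We work conditionally on $\F_S$. Let $y=\Delta(S)$, $r=|y|\in(s_{n+1},s_n]$ and $h=4^{-n}$. All constants below are independent of $n$, $S$ and the solutions.

We first freeze the difference at $y$. Write $\phi(z+y)-\phi(z)=\sum_k\hat\phi_ke^{i\lan k,z\ran}$, where $k$ runs over the vectors $\pm e_j/s_l$ with $j\in\{1,2\}$ and $l\ge n_0$, and $e_1,e_2$ are coordinate vectors. We have $|\hat\phi_k|=\lambda_ls_l|\sin(y_j/(2s_l))|$, so $\sum_k|\hat\phi_k|\le4G(r)\le C\lambda_nr$. Choose $j$ with $|y_j|\ge r/\sqrt2$ and let $k_0=e_j/s_n$. Then $|\hat\phi_{k_0}|\ge\lambda_nr/4$, and every other frequency is at distance at least $1/(2s_n)$ from $k_0$.

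The increment $Z(S+t)-Z(S)$ is independent of $\F_S$ and has characteristic function $e^{-t\Psi(k)}$, where $\Psi(k)=\int(1-\cos\lan k,u\ran)\,\nu(\d u)$. As $d\ge2$, the spherical mean of $1-\cos\lan k,u\ran$ is bounded away from zero for $|k||u|\ge1$. So $\Psi(k)\ge c_1\Phi(|k|)$ for large $|k|$, by Assumption \ref{A4}. Let $Y_t=\phi(Z(S+t)+y)-\phi(Z(S+t))$. For $h/2\le t\le h$ and large $n$,
\[
\E|Y_t|\ge\bigl|\E\bigl[Y_te^{-i\lan k_0,Z(S+t)\ran}\bigr]\bigr|\ge\frac{\lambda_nr}4-C\lambda_nr\,e^{-c_1h\Phi(1/(2s_n))}\ge\frac{\lambda_nr}5 ,
\]
because $h\Phi(1/(2s_n))\to\infty$ by \eqref{scaling}. Since $|Y_t|\le C\lambda_nr$, there is a constant $p>0$ with $\P\{|Y_t|\ge\lambda_nr/10\}\ge p$.

We now show that the difference hardly moves. Fix $\beta\in(0,\frac12)$. Once $s_{n+1}<\beta$, we have $\beta r>s_{n+2}$, and \eqref{G} gives $G(\beta r)\le C\lambda_{n+1}\beta r\le C\lambda_n\beta r$. So $\beta$ can be chosen such that $4G(\beta r)\le\lambda_nr/20$ for all large $n$. While $|\Delta-y|\le\beta r$, we have $|\psi(X)-\psi(Z)|\le C\lambda_nr$. The computation \eqref{LFlevy}, applied to the translate $F_r(\cdot-y)$, then bounds its generator by $\Phi(C\lambda_n)\le C\Gamma_n$. Optional stopping yields
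\[
\P\Bigl\{\sup_{t\le h}|\Delta(S+t)-y|>\beta r\Bigr\}\le\frac{Ch\Gamma_n}{\log(1+\beta^2)} .
\]
This is at most $p/2$ for large $n$, because $h\Gamma_n\le C2^{-n/2}$.

Thus, for each $t\in[h/2,h]$, with probability at least $p/2$ we have at time $S+t$
\[
|\phi(X)-\phi(Z)|\ge\lambda_nr/20,\qquad s_{n+2}\le r/2\le|\Delta|\le2r .
\]
On this event $|e^{i\phi(X)}-e^{i\phi(Z)}|\ge\lambda_nr/40$, as $|\phi|\le1$. By \eqref{subh}, rotation invariance, Assumption \ref{A4} and \eqref{scaling},
\[
\LT F_{s_{n+2}}\ge\tfrac12\nu\{|u'|\ge320/\lambda_n\}\ge c_1\nu\{|u|>640/\lambda_n\}\ge c_1\Gamma_n .
\]
Since $\LT F_{s_{n+2}}\ge0$ at all other times and outcomes, integrating over $t\in[h/2,h]$ completes the proof.
\end{proof}

\end{document}
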